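\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathcal R}

\begin{document}

\title[Quantum isometry groups]{Quantum isometry groups of duals of arbitrary free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the law of the main character of the quantum isometry group $G^+(\widehat\Gamma)$, for any finitely generated group $\Gamma$ and any finite generating set, in terms of the blocks of the Cayley graph. In particular, for every $\Gamma$ and every $n\geq4$, the main character of $G^+(\widehat{\Gamma^{*n}})$ is compound free Poisson. This extends a theorem of Banica and Skalski on cyclic groups, and the bound $n\geq 4$ is optimal already in their case. We also obtain the fusion rules, an explicit law for all free products of cyclic groups, and necessary and sufficient conditions for the quantum isometry group to split as a free product or as a free wreath product.
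\end{abstract}

\maketitle

\section*{Introduction}

Goswami \cite{gos} and Bhowmick--Goswami \cite{bgo} attached quantum isometry groups to spectral triples. For the triple defined by the word length on a finitely generated group $\Gamma$, the resulting compact quantum group $G^+(\widehat\Gamma)$ was first studied by Bhowmick and Skalski \cite{bhs}. Its basic invariant is the law $\mu_\Gamma$ of the main character, whose moments count the fixed vectors in the tensor powers of the fundamental representation. After treating free groups in \cite{bs1}, Banica and Skalski found in \cite{bs2} a compound free Poisson law for $\Gamma=\mathbb Z_s^{*n}$, and asked what happens for $\mathbb Z_{s_1}*\ldots*\mathbb Z_{s_n}$.

The later work on free products that we know of concerns cyclic factors. Goswami and Mandal \cite{gma} computed $G^+(\widehat\Gamma)$ for the free products of cyclic groups other than $\mathbb Z_2,\mathbb Z_4$, and in some special cases involving these two groups. Mandal \cite{man} dealt with $\mathbb Z_4^{*n}$, and recognized the quantum groups of \cite{bs2} as free wreath products in the sense of Bichon \cite{bic}. The characters of free wreath products are understood, by work of Lemeux--Tarrago \cite{lta} and Tarrago--Wahl \cite{twa}. In another direction, Rollier and Vaes \cite{rva} described the representation category of $G^+(\widehat\Gamma)$, for any $\Gamma$, by counting homomorphisms from planar graphs to the Cayley graph, in the spirit of Man\v cinska and Roberson \cite{mro}.

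In this paper we remove all assumptions on the factors and on their generating sets. The relevant pieces of $\Gamma$ turn out to be the blocks of its Cayley graph, that is, the maximal connected subgraphs without a cut vertex. They can be infinite, and they need not be Cayley graphs.

Sort the blocks containing $1$, rooted at $1$, into \emph{types}, two of them having the same type when they receive the same number of rooted homomorphisms from every connected planar graph. Let $A$ be the set of types, and let $n_a$ be the number of these blocks having type $a$. To each type we attach a power series $\Psi_a$ in variables $(x_b)_{b\in A}$ and a probability measure $\rho_a$, both computed inside one block, and we put $\rho=\sum_a\rho_a$. If the Cayley graph has no cut vertex, then $\rho=\mu_\Gamma$. Finally, let
$$\theta_1(x)=\frac1{1+x},\qquad\theta_2(x)=\frac{1+2x}{(1+x)^2},\qquad\theta_3(x)=\frac{1+4x+\sqrt{1+4x^2}}{2(1+x)^2},$$
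and $\theta_n=1$ for $n\geq4$. Our main result is the following.

\medskip

\noindent{\bf Theorem.} {\em Let $\Gamma\neq\{1\}$ be any group, with any finite symmetric generating set.
\begin{enumerate}
\item The $R$-transform of $\mu_\Gamma$ is given by $yR(y)=\sum_a\phi_a(y)$, where the series $\phi_a$ are determined by $\phi_a=\Psi_a\big((y\,\theta_{n_b}(\phi_b))_{b\in A}\big)$.
\item $\mu_\Gamma$ is the compound free Poisson law $\pi_\rho$ if and only if $n_a\geq4$ for all $a$.
\item In particular, $\mu_{\Gamma^{*n}}=\pi_\rho$ for every $n\geq4$.
\end{enumerate}}

\medskip

When all the vertices in each block have the same type, (1) says that
$$\mu_\Gamma=\boxplus_{a\in A}\,(\rho_a\boxtimes\nu_{n_a}),$$
where $\nu_n$ is the law of the main character of $S_n^+$. This gives an explicit answer to the question in \cite{bs2}, for all orders $2\leq s_j\leq\infty$. It also shows that the main theorem of \cite{bs2}, stated there for $n\geq2$, holds exactly when $n\geq4$. We give the correct laws at $n=2,3$.

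We decide as well when the quantum isometry group is the expected one. For $\Gamma_1*\Gamma_2$ it is the free product of those of the factors if and only if no block of the first Cayley graph is quantum isomorphic to a block of the second. For $\Gamma^{*n}$ with $n\geq2$ it is $G^+(\widehat\Gamma)\wr_*S_n^+$ if and only if the Cayley graph of $\Gamma$ has no cut vertex.

The proof has three parts. We first detect the cut vertices by an intertwiner. We then show that the representation category is a corner of a free product of categories, one coming from the blocks and the others being of Temperley--Lieb type. The law follows by a computation in free probability with amalgamation.

Several ideas are borrowed. Cut vertices are detected by counting walks in \cite{kps}, and Freslon, Meunier and Pournajafi \cite{fmp} used this to show that quantum isomorphisms of finite graphs respect the blocks. Quantum automorphism groups of finite graphs are built from blocks in \cite{dfk}, assuming that quantum isomorphic pieces are isomorphic. These two papers argue by induction on a finite block tree, which is not available here. Our categorical picture is modelled on the free composition of Bisch and Jones \cite{bjo}, and on its use in \cite{twa}.

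Section 1 contains preliminaries. In sections 2--3 we study the blocks and compute the category, and in sections 4--5 we prove the theorem. Section 6 deals with special cases. In section 7 we show that no algorithm can replace the block data.

\section{Quantum isometries}

Throughout, $\Gamma\neq\{1\}$ is a discrete group with a fixed finite generating set $S=S^{-1}$ not containing $1$. A free product carries the union of the generating sets of its factors. We take as definition the following description, from \cite{bhs} and \cite[Proposition 1.3]{bs2}.

\begin{definition}
$G=G^+(\widehat\Gamma)$ is the universal compact quantum group which acts on $C^*(\Gamma)$, preserving the standard trace and the span of each sphere of the word metric centered at $1$.
\end{definition}

Thus $\mathbb C\Gamma\subset l^2(\Gamma)$ is an orthogonal sum of finite dimensional unitary representations, one for each sphere, and its multiplication is equivariant. The representation $u$ on $V=span(S)$ is faithful and self-conjugate. Its character $\chi$ is the main character, and $\mu_\Gamma$ is the law of $\chi$ with respect to the Haar state. By \cite{wo1}, the $k$-th moment of $\mu_\Gamma$ is the dimension of
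$$P_k=Fix(u^{\otimes k}).$$

We view vectors in $V^{\otimes k}$ as functions on $S^k$. Let $\xi_k$ be the indicator function of the words with $s_1\ldots s_k=1$. The next statement is from \cite{rva}; see Theorem C there and the discussion preceding it.

\begin{proposition}\label{univ}
$G$ is the universal compact quantum group with a unitary representation $u$ on $V$ such that $\xi_k\in Fix(u^{\otimes k})$ for all $k\geq1$.
\end{proposition}

We will use the graph planar algebras of Jones \cite{jon}, without shading or weights.

A \emph{quiver} consists of a finite set $I$ of vertices, a finite set $S$ of arrows, maps $o,r:S\to I$, and an involution $s\mapsto\bar s$ with $o(\bar s)=r(s)$. A word $p=s_1\ldots s_k$ is a \emph{path} if $r(s_j)=o(s_{j+1})$ for $j<k$, and a \emph{loop} based at $o(s_1)$ if moreover $r(s_k)=o(s_1)$. We put $\bar p=\bar s_k\ldots\bar s_1$. The loops of length $0$ are the vertices. For $k\geq1$, functions on loops of length $k$ are extended by zero to $S^k$.

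A \emph{diagram} with $k$ legs is a disc containing finitely many boxes and noncrossing strings. Each string is closed, or has its ends on the boxes or on the boundary circle, and there are $k$ ends on the boundary. The boundary and the boxes have marked starting points. A box with $m$ legs is labelled by a function on the loops of length $m$.

A \emph{state} assigns a vertex to each region and an arrow to each way of crossing each string. The arrow must go from the vertex of the region left to the vertex of the region entered, and the opposite crossing gets the opposite arrow. One then reads a loop around each box, and another along the boundary. The weight of the state is the product of the labels of the boxes, evaluated at their loops. The \emph{value} of the diagram at a loop $p$ is the total weight of the states with boundary $p$.

\begin{definition}
A planar algebra on a quiver is a sequence of linear spaces $C_k$ of functions on the loops of length $k\geq0$, stable under the involution $f^*(p)=\overline{f(\bar p)}$, and containing the values of all diagrams whose labels lie in these spaces.
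\end{definition}

The space $C_0$ is a unital $*$-subalgebra of $\mathbb C^I$. An element $f\in C_{l+k}$ defines an operator from the span of the paths $q$ of length $k$ to the span of the paths $p$ of length $l$, with entries $f(p\bar q)$. These operators form a $C^*$-category, with tensor product given by juxtaposition and duality given by bending strings. We always add subobjects and direct sums, so that this category is semisimple. Its unit object $\one$ splits into simple objects according to the minimal projections of $C_0$.

Consider the quiver with one vertex, with the generators of $\Gamma$ as arrows, and with $\bar s=s^{-1}$. By Proposition \ref{univ} and Woronowicz's Tannakian duality \cite{wo2}, $P=(P_k)$ is the planar algebra on this quiver generated by the $\xi_k$.

\section{Cut vertices}

Let $\Pi$ be the Cayley graph, with edges $\{g,gs\}$, on which $\Gamma$ acts from the left. Two edges belong to the same \emph{block} if they are equal or lie on a common cycle. We need two standard facts, which hold for infinite graphs as well. First, two edges $\{x,y\}$, $\{x,z\}$ are in the same block if and only if $y,z$ are joined by a walk avoiding $x$. Second, the bipartite graph which joins each vertex to the blocks containing it is a tree. We call it the block tree.

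\begin{definition}
The block quiver of $\Gamma$ has as vertex set the set $I$ of blocks containing $1$, and has $S$ as set of arrows. Here $o(s)$ is the block of the edge $\{1,s\}$, $\bar s=s^{-1}$, and $r(s)=o(s^{-1})$.
\end{definition}

We write $B_i$ for the block $i\in I$ regarded as a graph. Note that $|I|=1$ exactly when $\Pi$ has no cut vertex.

The edge $\{g,gs\}$ lies in the block $g\cdot o(s)=gs\cdot r(s)$. Hence a word $s_1\ldots s_k$ is a path if and only if the walk $1,s_1,s_1s_2,\ldots$ stays in one block, and a path with product $1$ is a loop. Let $\zeta_k$ be the indicator function of the paths of length $k$ with product $1$. Let $E$ be the orthogonal projection of $V\otimes V$ onto the span of the vectors $s\otimes t$ with $r(s)=o(t)$.

\begin{proposition}\label{E}
We have $E\in End(u^{\otimes2})$.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the space of finitely supported functions $f$ on $\Gamma$ such that the operator $T_f:x\mapsto f(x)x$ on $\mathbb C\Gamma$ is equivariant. It contains $\delta_1$ and $1_S$, and it is stable under pointwise products. So it contains the indicator function of the support of each of its elements. It is also stable under convolution. Indeed, if $m$ is the multiplication, restricted to the tensor square of the span of a large ball, then $m$ and $m^*$ are intertwiners, and $m(T_f\otimes T_{f'})m^*=T_{f*f'}$.

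Consider the formal series $g=\sum_{l\geq0}1_S^{*l}z^l$, so that $g(x)$ counts the walks from $y$ to $yx$ by length, for any $y$. Fix $s,t\in S$. Cutting a walk at its first visit to $1$, we see that the walks from $s^{-1}$ to $t$ which pass through $1$ are counted by $g(s)g(t)/g(1)$. Therefore
$$\omega(s,t)=g(1)g(st)-g(s)g(t)$$
is $g(1)$ times the series of the walks from $s^{-1}$ to $t$ avoiding $1$. It has nonnegative coefficients, and it vanishes exactly when $r(s)\neq o(t)$.

Now put $\omega(x)=\sum_{st=x}\omega(s,t)$. As a function of $x$, this is
$$\omega=g(1)\,g\cdot(1_S*1_S)-(1_Sg)*(1_Sg).$$
All its coefficients belong to $\mathcal F$ and are supported in the finite set $S^2$. It follows that $1_N\in\mathcal F$, where $N=\{x\in S^2\,|\,\omega(x)=0\}$.

If $r(s)\neq o(t)$, then $s$ separates $1$ from $st$ in $\Pi$, so $st$ has no other factorization into two generators. Thus $N=\{st\,|\,r(s)\neq o(t)\}$, and the restriction of $m$ to $V\otimes V$ satisfies $m^*T_{1_N}m=1-E$.
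\end{proof}

\begin{theorem}\label{gen}
The planar algebra $P$ is generated by $E$ and the vectors $\zeta_k$.
\end{theorem}

\begin{proof}
Let $P'$ be the planar algebra generated by these elements, on the one-vertex quiver. Write $E_j$ for $E$ acting on the legs $j,j+1$. Since $\zeta_k=E_1\ldots E_{k-1}\xi_k$, Proposition \ref{E} gives $P'\subset P$. We prove that $\xi_k\in P'$ by induction on $k$, starting from $\xi_0=1$.

For a partition $\sigma$ of $\{1,\ldots,k\}$ into intervals, let $E_\sigma$ be the projection onto the words whose maximal subpaths occupy the intervals of $\sigma$. It is a product of operators $E_j$ and $1-E_j$, and $\sum_\sigma E_\sigma=1$.

If a word has product $1$, then one of its maximal subpaths has product $1$. Otherwise the endpoints of the corresponding pieces of the walk, together with the blocks containing these pieces, would form a closed walk without backtracking in the block tree. By inclusion-exclusion, we get
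$$E_\sigma\xi_k=\sum_{\emptyset\neq T\subset\sigma}(-1)^{|T|+1}E_\sigma\xi_T.$$
Here $\xi_T$ is obtained by placing $\zeta_{|J|}$ on each interval $J\in T$, and $\xi_{k'}$ on the remaining $k'<k$ legs. By induction $\xi_T\in P'$, and summing over $\sigma$ gives $\xi_k\in P'$.
\end{proof}

We now isolate what happens inside the blocks.

\begin{definition}
$Q$ is the planar algebra on the block quiver generated by the $\zeta_k$.
\end{definition}

The following is the form taken here by the homomorphism counts of \cite{mro}, \cite{rva}. The dual graph of a diagram has the regions as vertices, and one edge across each string.

\begin{proposition}\label{hom}
Consider a diagram with boxes labelled by the $\zeta_m$, with dual graph $K$ and boundary regions $v_0,\ldots,v_k=v_0$. Its value at a loop $s_1\ldots s_k$ based at $i$ is the number of graph homomorphisms $\varphi:K\to B_i$ with $\varphi(v_j)=s_1\ldots s_j$ for $0\leq j\leq k$.
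\end{proposition}

\begin{proof}
Given a state of weight $1$, let $\varphi(v)$ be the product of the generators read along a curve from $v_0$ to $v$ avoiding the boxes. This is well defined, because the product around each box is $1$. The word read is a path starting at $i$, so $\varphi$ is a homomorphism to $B_i$. Conversely, given $\varphi$, assign the block $\varphi(v)^{-1}B_i$ to the region $v$, and the generator $\varphi(v)^{-1}\varphi(v')$ to each crossing from $v$ to $v'$. These two constructions are mutually inverse.
\end{proof}

\begin{definition}
Two rooted connected locally finite graphs have the same type if they receive the same number of root-preserving homomorphisms from each finite connected rooted planar graph. We let $A$ be the set of types of the rooted graphs $(B_i,1)$, we let $I_a\subset I$ be the set of blocks of type $a$, and we put $n_a=|I_a|$.
\end{definition}

The type of a vertex $x$ of a block $B$ is the type of $(B,x)\simeq(x^{-1}B,1)$. We call two blocks \emph{quantum isomorphic} if they have vertices of the same type. This agrees with the usual notion, by \cite{mro} and \cite[Theorem E]{rva}, a fact that we need only in section 7.

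Every finite connected rooted planar graph is dual to a diagram without legs. So, by Proposition \ref{hom}, $Q_0$ consists of the functions on $I$ which are constant on each $I_a$. Hence $Q_k$ splits according to the types of the vertices along a loop.

\begin{definition}
Let $d(a_1,\ldots,a_k)$ be the dimension of the subspace of $Q_k$ supported on the loops with $o(s_j)\in I_{a_j}$ for all $j$. We set
$$\Psi_a(x)=\sum_{k\geq1}\ \sum_{a_2,\ldots,a_k\in A}d(a,a_2,\ldots,a_k)\,x_ax_{a_2}\ldots x_{a_k},\qquad d_a=\sum_{b\in A}d(a,b).$$
\end{definition}

\begin{proposition}\label{local}
These data have the following properties.
\begin{enumerate}
\item $Q_1=0$, $d(a,b)=d(b,a)$, and $d_a\geq1$.
\item The block quiver of a free product is the disjoint union of the block quivers of the factors, with the same rooted blocks.
\item $\Psi_a$ can be computed from any one rooted block of type $a$, and it depends only on $a$, not on $\Gamma$. The variables occurring in it are the types of the vertices of that block.
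\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Proposition \ref{hom}, the elements of $Q_k$ are supported on words with product $1$, so $Q_1=0$. The other two claims follow by rotation, and from $\zeta_2\in Q_2$.

(2) Each cycle in the Cayley graph of a free product lies in a coset of a factor.

(3) For $f\in Q_k$, the function sending $i$ to the sum of $|f(p)|^2$ over the loops $p$ based at $i$ belongs to $Q_0$. So the restriction of $f$ to the loops based in $I_a$ is determined by its restriction to the loops based at any one $i\in I_a$. By Proposition \ref{hom}, $d(a,a_2,\ldots,a_k)$ is therefore the dimension of a span of homomorphism counts into $B_i$, regarded as functions on the closed walks from the root with vertices of the prescribed types. This dimension is nonzero when such a walk exists, because of $\zeta_k$. It is defined by $(B_i,1)$ alone, and it is the same for all $i\in I_a$. To compare blocks coming from two different groups, apply this to their free product.
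\end{proof}

\section{Planar diagrams}

In this section we recover $P$ from $Q$ and the numbers $n_a$. Enlarge the block quiver by a new vertex $\star$, and by arrows $\varepsilon_i$ from $\star$ to $i$ and $\bar\varepsilon_i$ from $i$ to $\star$, for each $i\in I$. Extend the elements of $Q$ by zero, and let $L$ be the planar algebra that they generate on the enlarged quiver.

The indicator functions $\one_a$ of $I_a$, $\one_I$ of $I$, and $\one_\star=1-\one_I$ belong to $L_0$. Using them we can split a single string into the following objects: $Y=\bar Y$, spanned by $S$; $X_a$, spanned by the $\varepsilon_i$ with $i\in I_a$; and the duals $\bar X_a$. We omit tensor signs, and we put
$$X=\bigoplus_aX_a,\qquad U=XY\bar X.$$
The substitution $s\mapsto\varepsilon_{o(s)}s\,\bar\varepsilon_{r(s)}$ identifies $S^k$ with the set of paths spanning $U^k$.

It is convenient to call a region \emph{sea} if its vertex is $\star$, and \emph{land} otherwise. The space $L_k$ is spanned by the diagrams with boxes in $Q$ in which each region has been declared to be sea or land. We may assume that all boxes are surrounded by land, and that no string has sea on both sides, since otherwise the value is $0$. A string separating land from sea is a \emph{coast}.

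Let $\nu_n$ be the law of the main character of $S_n^+$, and let $NC(k)$ be the set of noncrossing partitions of $k$ points.

\begin{lemma}\label{islands}
We have $L_0=\mathbb C\one_\star\oplus Q_0$, and for $k\geq1$ the following hold in $L$.
\begin{enumerate}
\item $Hom(\one,Y^k)=Q_k$.
\item The dimension of $Hom(\one,(X_a\bar X_a)^k)$ is the $k$-th moment of $\nu_{n_a}$.
\item $Hom(\one,U^k)$ is spanned by the functions $p\mapsto\prod_{b\in\sigma}f_b(p|_b)$ on $S^k$, where $\sigma\in NC(k)$ and $f_b\in Q_{|b|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an innermost closed coast. If it encloses sea, there is nothing inside, and erasing the coast does not change the value. If it encloses land, the inside is a $Q$-diagram with value $f\in Q_0$, and it can be replaced by the scalar $\sum_if(i)$. So we may assume that there are no closed coasts. This gives the formula for $L_0$, and (1).

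In cases (2) and (3), the boundary has $k$ intervals of land. The coasts cut the disc into smaller discs, and those made of land group the $k$ intervals into a noncrossing partition $\sigma$. Each of these islands contains a $Q$-diagram, and every choice of $\sigma$ and of such diagrams occurs. This proves (3).

In case (2) the $Q$-diagrams have no legs, so their values are constant on $I_a$. We obtain the span of the indicator functions of the tuples in $I_a^k$ which are constant on the blocks of $\sigma$, for $\sigma\in NC(k)$. This is the space of fixed vectors of the $k$-th tensor power of the fundamental representation of $S_{n_a}^+$, see \cite{bco}.
\end{proof}

\begin{theorem}\label{fix}
For any $\Gamma$ and any $k\geq1$ we have $Fix(u^{\otimes k})=Hom(\one,U^k)$.
\end{theorem}

\begin{proof}
The spaces on the right form a planar algebra on the one-vertex quiver. To see this, replace each string of a diagram by three parallel strings $X,Y,\bar X$, the old regions becoming sea. This planar algebra contains $Q_k$ for $k\geq1$. So it contains the $\zeta_k$, and also $E$, which is the element of $Q_4$ given by two parallel strings. By Theorem \ref{gen}, it contains $P$.

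For the converse, by Lemma \ref{islands} (3) it is enough to prove that $Q_k\subset P_k$ for $k\geq1$. Take a diagram on the block quiver with boxes $\zeta_m$ and with $k\geq1$ legs. Once the strings are labelled by generators, each side of each string prescribes a vertex for the adjacent region. The labelling extends to a state exactly when all the prescriptions in each region agree. The extension is then unique, because every region borders a string.

In each region, draw disjoint arcs from one of the string sides bordering it to all the others. Along each arc, pull the two strings together and insert a box $E$. This box leaves the labels unchanged, and forces the two prescriptions to agree. So the new diagram, evaluated on the one-vertex quiver, has the same value as the old one. Its boxes lie in $P$ by Theorem \ref{gen}, and hence so does its value.
\end{proof}

The products in Lemma \ref{islands} (3) need not be linearly independent in general, so we will compute dimensions through the fusion algebra $\RR$ of $L$. This is the complex $*$-algebra with the simple objects as a basis, the tensor product as multiplication, and the duality as involution.

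Let $D\subset\RR$ be the span of $\one_\star$ and the $\one_a$. Let $\EE:\RR\to D$ be the projection which kills all the other simple objects; it is a $D$-bimodule map. By Frobenius reciprocity, $tr(\alpha)=\dim Hom(\one,\alpha)$ defines a trace for which the simple objects are orthonormal. The coefficient of $\one_a$ in $\EE(T)$ is $tr(\one_aT)$.

Let $\RR_0$ be the subalgebra spanned by $D$ and the simple summands of the powers of $Y$. For $a\in A$, let $\RR_a$ be the subalgebra spanned by $D$ and the simple summands of the words in $X_a,\bar X_a$.

\begin{theorem}\label{free}
The algebras $\RR_c$, with $c\in\{0\}\sqcup A$, are free with amalgamation over $D$.
\end{theorem}

\begin{proof}
Let $\alpha_j\in\RR_{c_j}$ be simple objects not in $D$, with $c_j\neq c_{j+1}$. We must prove that $Hom(\one,\alpha_1\ldots\alpha_m)=0$. Give color $0$ to $Y$, and color $a$ to $X_a,\bar X_a$. Each $\alpha_j$ is the range of a projection $p_j$ on a nonempty word $w_j$ of color $c_j$. So it is enough to show that $p_1\otimes\ldots\otimes p_m$ kills every diagram with boundary $w_1\ldots w_m$.

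The connected components of the union of the strings and boxes define a noncrossing partition of the legs. A coast meets no box, and all along it the land side is a single region. So, unless the value is $0$, each block of this partition has a single color.

Merge the blocks which meet a common word $w_j$. The result is still noncrossing, with blocks of a single color, and so it has a block which is an interval. Since consecutive words have different colors, this interval is one word $w_j$.

The components attached to $w_j$ are then attached to nothing else, and they can be cut off by an arc crossing no string. The value of the diagram therefore factors through $id\otimes f\otimes id$, with $f\in Hom(\one,w_j)$. But $p_jf\in Hom(\one,\alpha_j)=0$.
\end{proof}

Call a nonzero product $\alpha_1\ldots\alpha_m$ as in the above proof a \emph{reduced word}.

\begin{proposition}
The nontrivial irreducible representations of $G$ are in bijection with the reduced words from $\star$ to $\star$. Tensor products are computed by concatenating words and then, recursively, multiplying adjacent letters which lie in the same $\RR_c$.
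\end{proposition}

\begin{proof}
We argue as for free products of quantum groups \cite{wan}. By freeness and induction on the length, the reduced words are orthonormal for $tr$, and orthogonal to $D$. So they are simple and pairwise non-isomorphic. Together with $D$ they span an algebra containing all summands of $X,Y,\bar X$, so they exhaust the simple objects outside $D$.

By Theorem \ref{fix}, the irreducible representations of $G$ correspond to the simple summands of the powers of $U$. Since $\one_I\subset YY$ and $\one_I\subset\bar XX$, every word in $X,Y,\bar X$ from $\star$ to $\star$ is contained in a power of $U$.
\end{proof}

\section{Poisson laws}

We collect here the probabilistic tools, referring to \cite{nsp} for background. If $M(z)=1+m_1z+\ldots$ is the moment series of a law, then its free cumulant series $C(y)=yR(y)$ is characterized by
$$M(z)=1+C(zM(z)).$$
For a compactly supported finite positive measure $\rho$ on $\mathbb R$, the compound free Poisson law $\pi_\rho$ is the law whose free cumulants are the moments of $\rho$.

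For $n\geq4$, the measure $\nu_n$ is the free Poisson law of parameter $1$, see \cite{bco}. For $n\leq3$ we have $S_n^+=S_n$, and so
$$\nu_1=\delta_1,\qquad\nu_2=\tfrac12\delta_0+\tfrac12\delta_2,\qquad\nu_3=\tfrac13\delta_0+\tfrac12\delta_1+\tfrac16\delta_3.$$
The series $\theta_n$ from the introduction encode the $S$-transforms of these laws.

\begin{lemma}\label{theta}
The series $v=x(1+x)^{-2}\theta_n(x)^{-1}$ satisfies
$$\int\frac{d\nu_n(\lambda)}{1-v\lambda}=1+x.$$
For $n\leq3$ we have $\theta_n(x)=1-x^e+O(x^{e+1})$, where $e=2^{n-1}$.
\end{lemma}

\begin{proof}
For $n=1$, $n=2$, $n=3$ and $n\geq4$, the equation reads respectively
$$x=\frac v{1-v},\qquad x=\frac v{1-2v},\qquad x=\frac{v(1-2v)}{(1-v)(1-3v)},\qquad x=v(1+x)^2.$$
Solving for $v$ gives the first claim; at $n=3$ we find $v=2x/(1+4x+\sqrt{1+4x^2})$. The second claim follows by expanding.
\end{proof}

The next two lemmas are formal versions of additive and multiplicative subordination \cite{bia}. We prove them by Haagerup's method of centered resolvents \cite{haa}. All series are formal power series in $z$.

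\begin{lemma}\label{add}
Let $(c_a)$ be a finite family of free variables with respect to a state $\varphi$, and let $v_a\in z\mathbb C[[z]]$. Put
$$1+\psi_a=\varphi\big((1-v_ac_a)^{-1}\big),\qquad M=1+\sum_a\psi_a,\qquad h_a=\frac{(1+\psi_a)v_a}M.$$
Then $\varphi\big(h_ac_a(1-\sum_bh_bc_b)^{-1}\big)=\psi_a$ for every $a$.
\end{lemma}

\begin{proof}
Write $(1-v_ac_a)^{-1}=(1+\psi_a)(1+\alpha_a)$, so that $\alpha_a$ is centered and divisible by $z$. Let $W$ be the sum of all products $\alpha_{a_1}\ldots\alpha_{a_m}$ with $a_j\neq a_{j+1}$, including the empty one. Let $W_a$ be the sum of those not beginning with $\alpha_a$. By freeness, $\varphi(W)=\varphi(W_a)=1$. From $W=(1+\alpha_a)W_a$ we get
$$W_a-W=(\psi_a-Mh_ac_a)W.$$
Since $W=1+\sum_a(W-W_a)$, summing over $a$ gives $MW=(1-\sum_bh_bc_b)^{-1}$. Applying $\varphi$ to the displayed identity now gives the result.
\end{proof}

\begin{lemma}\label{mult}
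Let $Y,Z$ be free over $\mathbb C^A$, with respect to an expectation $\EE$. Let $w,h\in\mathbb C^A[[z]]$, where $w$ is invertible, and $h$ is divisible by $z$ and has all its components nonzero. Put $p=(1-hw)^{-1}$. If
$$\EE\big((1-zYw)^{-1}\big)=\EE\big((1-hZ)^{-1}\big)=p,$$
then $\EE\big((1-zYZ)^{-1}\big)=p$.
\end{lemma}

\begin{proof}
Put $\gamma=(1-zYw)^{-1}(zY-h)$ and $\beta=(Z-w)(1-hZ)^{-1}$. Then
$$(1-zYw)^{-1}=(1+\gamma w)p,\qquad(1-hZ)^{-1}=p(1+h\beta).$$
Our assumptions therefore give $\EE(\gamma)=\EE(\beta)=0$. Since $h,w,p$ commute, we also have
\begin{align*}
(1-zYw)(p-\gamma p\beta)(1-hZ)&=(1-zYw)p(1-hZ)-(zY-h)p(Z-w)\\
&=1-zYZ.
\end{align*}
As $\gamma$ is divisible by $z$, we can invert this, and we obtain
$$(1-zYZ)^{-1}=p(1+h\beta)\Big(\sum_{m\geq0}(p^{-1}\gamma p\beta)^m\Big)p^{-1}(1+\gamma w)p.$$
In the expansion, one term equals $p$. Every other term is a nonempty alternating product of $\beta$ and $\gamma$, with coefficients in $\mathbb C^A[[z]]$, and so has expectation $0$.
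\end{proof}

\section{Spectral measures}

By Lemma \ref{islands} (1), the number $tr(\one_aY^k)$ is the coefficient of $y^k$ in $1+\Psi_a(y,\ldots,y)$, and it is at most $|S|^k$. Since $Y$ is self-adjoint and $tr$ is positive, these numbers are the moments of a compactly supported probability measure on $\mathbb R$.

\begin{definition}
We let $\rho_a$ be the probability measure with moment series $1+\Psi_a(y,\ldots,y)$, and we put $\rho=\sum_{a\in A}\rho_a$.
\end{definition}

Thus the $k$-th moment of $\rho$ is $\dim Q_k$. If $\Pi$ has no cut vertex, then $Q=P$ and $\rho=\mu_\Gamma$. We can now prove the main theorem.

\begin{theorem}\label{main}
The system of equations
$$\phi_a(y)=\Psi_a\Big(\big(y\,\theta_{n_b}(\phi_b(y))\big)_{b\in A}\Big),\qquad a\in A,$$
has a unique solution in series without constant term. The free cumulant series of $\mu_\Gamma$ is $\sum_a\phi_a$.
\end{theorem}

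\begin{proof}
{\bf Step 1.} We set up the notation. The system determines the coefficients recursively, and by Proposition \ref{local} (1) we have $\phi_a=d_ay^2+O(y^3)$. Let $M(z)$ be the unique series with $M=1+\sum_a\phi_a(zM)$. We must show that $M$ is the moment series of $\mu_\Gamma$. Put
$$\psi_a=\phi_a(zM),\qquad v_a=\frac{\psi_a}{(1+\psi_a)^2\theta_{n_a}(\psi_a)},$$
$$w_a=M\theta_{n_a}(\psi_a),\qquad h_a=\frac{(1+\psi_a)v_a}M.$$
Then $h_a\neq0$ and $(1-h_aw_a)^{-1}=1+\psi_a$. We work in the corner $\one_I\RR\one_I$, with
$$w=\sum_aw_a\one_a,\qquad h=\sum_ah_a\one_a,\qquad p=\sum_a(1+\psi_a)\one_a,\qquad Z=\bar XX.$$
By Theorem \ref{free}, $Y$ and $Z$ are free over $\one_ID=\mathbb C^A$.

{\bf Step 2.} We check the two assumptions of Lemma \ref{mult}. By Lemma \ref{islands} (1) and the definition of $\Psi_a$, we have
$$\sum_{k\geq1}tr\big(\one_a(zYw)^k\big)=\Psi_a\big((zw_b)_b\big)=\phi_a(zM)=\psi_a.$$
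This says that $\EE((1-zYw)^{-1})=p$.

Next, $tr$ is a state on the corner $\one_\star\RR\one_\star$. The elements $c_a=X_a\bar X_a$ of this corner are free by Theorem \ref{free}, and have laws $\nu_{n_a}$ by Lemma \ref{islands} (2). By Lemma \ref{theta}, $tr((1-v_ac_a)^{-1})=1+\psi_a$. Since $\sum_bh_bc_b=Xh\bar X$, Lemma \ref{add} and the trace property give
$$\psi_a=\sum_{k\geq1}tr\big(X\one_ah\bar X(Xh\bar X)^{k-1}\big)=\sum_{k\geq1}tr\big(\one_a(hZ)^k\big).$$
This says that $\EE((1-hZ)^{-1})=p$.

{\bf Step 3.} By Theorem \ref{fix}, for $k\geq1$ the $k$-th moment of $\mu_\Gamma$ is
$$m_k=tr\big((XY\bar X)^k\big)=tr\big((YZ)^k\big).$$
Lemma \ref{mult} gives $\EE((1-zYZ)^{-1})=p$. Hence $\sum_{k\geq1}m_kz^k=\sum_a\psi_a=M-1$.
\end{proof}

\begin{theorem}\label{sharp}
Let $n=\min_an_a$. If $n\geq4$, then $\mu_\Gamma=\pi_\rho$. If $n\leq3$ and $e=2^{n-1}$, then $\mu_\Gamma$ and $\pi_\rho$ have the same moments of order less than $2e+2$, and
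$$\int\lambda^{2e+2}\,d\pi_\rho(\lambda)-\int\lambda^{2e+2}\,d\mu_\Gamma(\lambda)=2\sum_{a:\,n_a=n}d_a^{\,e+1}>0.$$
\end{theorem}

\begin{proof}
The free cumulant series of $\pi_\rho$ is $\sum_a\Psi_a(y,\ldots,y)$. If $n\geq4$, then all the $\theta_{n_b}$ equal $1$, and the claim follows from Theorem \ref{main}.

Assume $n\leq3$. By Lemma \ref{theta} we have $\theta_{n_b}(\phi_b)=1-\eta_by^{2e}+O(y^{2e+1})$, where $\eta_b=d_b^{\,e}$ if $n_b=n$, and $\eta_b=0$ otherwise. The series $\Psi_a$ start in degree $2$, so
$$\sum_a\Psi_a(y,\ldots,y)-\sum_a\phi_a(y)=y^{2e+2}\sum_{a,b}d(a,b)(\eta_a+\eta_b)+O(y^{2e+3}).$$
By the symmetry of $d(a,b)$, the coefficient equals $2\sum_ad_a\eta_a$. Finally, the first difference between the free cumulants of two laws is also the first difference between their moments.
\end{proof}

\begin{theorem}\label{powers}
For any $\Gamma$, we have $\mu_{\Gamma^{*n}}=\pi_\rho$ if and only if $n\cdot\min_an_a\geq4$. In particular, this equality holds for all $n\geq4$.
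\end{theorem}

\begin{proof}
By Proposition \ref{local}, passing from $\Gamma$ to $\Gamma^{*n}$ multiplies each $n_a$ by $n$, and leaves $A$ and $\rho$ unchanged. So Theorem \ref{sharp} applies.
\end{proof}

For homogeneous blocks, the system in Theorem \ref{main} can be solved in closed form.

\begin{proposition}\label{homog}
If in each block all the vertices have the same type, then
$$\mu_\Gamma=\boxplus_{a\in A}\,(\rho_a\boxtimes\nu_{n_a}).$$
\end{proposition}

\begin{proof}
Here $Y$ is the sum of the objects $Y_a=\one_aY\one_a$, and $\Psi_a$ involves only $x_a$. Run the proof of Theorem \ref{main} with $\{a\},X_a,Y_a$ in place of $A,X,Y$. It shows that $\phi_a$ is the free cumulant series associated with the moments $tr((Y_a\bar X_aX_a)^k)$. In the corner $\one_a\RR\one_a$, the variables $Y_a$ and $\bar X_aX_a$ are free, with laws $\rho_a$ and $\nu_{n_a}$. So these are the moments of $\rho_a\boxtimes\nu_{n_a}$. It remains to recall that free cumulants add under $\boxplus$.
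\end{proof}

\section{Special cases}

We begin with factors whose Cayley graphs have no cut vertex. This condition holds, for every generating set, when the group is neither infinite cyclic nor a nontrivial free product. Indeed, if there is a cut vertex, then the group acts on the block tree with trivial edge stabilizers and without fixed point, and Bass--Serre theory \cite{ser} applies. In particular, all finite groups and all one-ended groups qualify.

\begin{theorem}\label{products}
Let $\Gamma=F_m*\Gamma_1*\ldots*\Gamma_l$, where the free group $F_m$ has its standard generators, and the Cayley graphs of the $\Gamma_j$ have no cut vertex. Replace $F_m$ by $2m$ factors $\mathbb Z_2$, and sort the factors by quantum isomorphism of their Cayley graphs. If the class $a$ has $n_a$ members, and $\Lambda_a$ is one of them, then
$$\mu_\Gamma=\boxplus_a\,(\mu_{\Lambda_a}\boxtimes\nu_{n_a}).$$
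\end{theorem}

\begin{proof}
The blocks containing $1$ are the Cayley graphs of the $\Gamma_j$, together with $2m$ single edges, which are Cayley graphs of $\mathbb Z_2$. All of them are vertex-transitive, and $\rho_a=\mu_{\Lambda_a}$ by Proposition \ref{local} (3). So Proposition \ref{homog} applies.
\end{proof}

For cyclic groups with their standard generators, the laws $\mu_s=\mu_{\mathbb Z_s}$ are as follows:
$$\mu_2=\frac12(\delta_{-1}+\delta_1),\qquad\mu_4=\frac12\delta_0+\frac{1_{(-2,2)}(\lambda)\,d\lambda}{2\pi\sqrt{4-\lambda^2}},$$
$$\mu_s=\frac12\delta_0+\frac1{2s}\sum_{k=1}^s\delta_{2\cos(2k\pi/s)}\qquad(3\leq s<\infty,\ s\neq4).$$
Indeed, the quantum isometry group is $\mathbb Z_2$ for $s=2$, and it is the dihedral group in its $2$-dimensional representation for $s\neq2,4$, by \cite{bhs}. By Theorem \ref{main}, $\mu_\Gamma$ depends only on the Cayley graph, so for $s=4$ we may replace $\mathbb Z_4$ by $\mathbb Z_2^2$. The quantum isometry group is then $O_2^{-1}$ by \cite{bs3}, and its main character has the same law as that of $O_2$ by \cite{bbc}.

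\begin{theorem}\label{cyclic}
Let $\Gamma=\mathbb Z_{s_1}*\ldots*\mathbb Z_{s_l}$, with $2\leq s_j\leq\infty$. For $3\leq s<\infty$ let $n_s$ be the number of factors of order $s$. Let $n_2$ be the number of factors of order $2$, plus twice the number of infinite factors. Then
$$\mu_\Gamma=\boxplus_{s:\,n_s\geq1}\,(\mu_s\boxtimes\nu_{n_s}).$$
\end{theorem}

\begin{proof}
By Theorem \ref{products}, we only have to check that the single edge and the cycles have pairwise distinct types. The edge is distinguished by its degree. For $s<s'$, the $s$-cycle has two more closed walks of length $s$ at a given vertex than the $s'$-cycle.
\end{proof}

\begin{remark}
{\rm For $n\geq4$ we get $\mu_{\mathbb Z_s^{*n}}=\pi_{\mu_s}$. For $s\geq5$, after dividing $\chi$ by $2$, this is the main theorem of \cite{bs2}. For $n=2$ and $n=3$, however, the laws are $\mu_s\boxtimes\nu_2$ and $\mu_s\boxtimes\nu_3$. By Theorem \ref{sharp}, their moments of order $6$ and $10$, respectively, are smaller by $2$ than those of $\pi_{\mu_s}$. For instance, when $s\geq7$ and $n=2$, the sixth moment is $31$ and not $33$. Accordingly, the linear independence asserted in \cite[Theorem 3.5]{bs2} requires $n\geq4$.}
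\end{remark}

We turn to the quantum groups themselves. In the next two statements, equality means that the natural inclusion is an isomorphism. The first one settles a problem considered in \cite{gma}. The free product there is that of Wang \cite{wan}.

\begin{theorem}
We have $G^+(\widehat{\Gamma_1*\Gamma_2})=G^+(\widehat\Gamma_1)*G^+(\widehat\Gamma_2)$ if and only if no block of the Cayley graph of $\Gamma_1$ is quantum isomorphic to a block of the Cayley graph of $\Gamma_2$.
\end{theorem}

\begin{proof}
Write $V=V_1\oplus V_2$ and $I=I_1\sqcup I_2$. Each of $E$ and $\zeta_k$ is the sum of the corresponding objects for the two factors. So Theorem \ref{gen} shows that the free product is a quantum subgroup of $G$.

Equality holds if and only if $V_1$ is invariant under $G$. This is clearly necessary. Conversely, if $u=u_1\oplus u_2$, then each $u_j$ fixes the vectors $\xi_k$ of $\Gamma_j$, and Proposition \ref{univ} gives the reverse inclusion.

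Since $Q_1=0$, Theorem \ref{fix} and Lemma \ref{islands} give $P_2=Q_2$. The projection onto $V_1$ belongs to $Q_2$ if and only if $1_{I_1}\in Q_0$: in one direction cut down a string by $1_{I_1}$, and in the other close up the projection to get a function with support $I_1$. Finally, $1_{I_1}\in Q_0$ means that $I_1$ and $I_2$ have no type in common.
\end{proof}

\begin{theorem}
For $n\geq2$, we have $G^+(\widehat{\Gamma^{*n}})=G^+(\widehat\Gamma)\wr_*S_n^+$ if and only if the Cayley graph of $\Gamma$ has no cut vertex.
\end{theorem}

\begin{proof}
By definition \cite{bic}, the free wreath product is generated by $n$ copies $v_i$ of the fundamental representation of $G^+(\widehat\Gamma)$ and by a magic unitary $(w_{ij})$, with the entries of $v_i$ commuting with the $w_{ij}$. It acts on $V^{\oplus n}$ by the block matrix $(v_iw_{ij})$. Let $p_j$ be the projection onto the $j$-th summand, and put $E'=\sum_jp_j\otimes p_j$.

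For $\Gamma^{*n}$, each of $E$ and $\zeta_k$ is the sum of $n$ copies of the corresponding object for $\Gamma$. Since the rows and columns of $w$ consist of orthogonal projections, $E$, $\zeta_k$ and $E'$ are intertwiners for the free wreath product. By Theorem \ref{gen}, the latter is a quantum subgroup of $G^+(\widehat{\Gamma^{*n}})$.

Assume that there is no cut vertex, so that $E=E'$. Write the fundamental representation of $G^+(\widehat{\Gamma^{*n}})$ in block form $(u_{ij})$. The entries of $u_{ij}$ are stable under the involution; let $\mathcal A_{ij}$ be the algebra that they generate. Commutation with $E'$ says that distinct algebras $\mathcal A_{ij}$ in the same row or column annihilate each other. The unitarity of $u$ then shows that each $\mathcal A_{ij}$ has a unit $w_{ij}$, possibly zero, that these units form a magic unitary, and that $v_i=\sum_ju_{ij}$ is unitary. The entries of $v_i$ commute with $w_{ij}$, and $u_{ij}=v_iw_{ij}$. Since $u^{\otimes k}$ fixes $\zeta_k$, the vectors $\xi_k$ of $\Gamma$ satisfy
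$$v_i^{\otimes k}\xi_k=\sum_ju_{ij}^{\otimes k}\xi_k=\xi_k.$$
By Proposition \ref{univ}, this gives the reverse inclusion.

Assume now that there is a cut vertex, and choose $s,t\in S$ with $r(s)\neq o(t)$. Let $s_j,t_j$ be their copies in the $j$-th factor, and consider the two words $s_1t_jt_j^{-1}s_1^{-1}$ with $j=1,2$. In Lemma \ref{islands} (3), only the pairing $\{1,4\},\{2,3\}$ can contribute at these words. By Proposition \ref{hom}, the elements of $Q_2$ are invariant under permutations of the factors. So every element of $P_4$ takes the same value at the two words. But $E'$ takes the values $1$ and $0$, and hence is not an intertwiner.
\end{proof}

Blocks which are not Cayley graphs already occur for free groups.

\begin{proposition}\label{allblocks}
Let $B$ be a finite connected graph with at least one edge and no cut vertex. In the free group on the vertices of $B$, let $\Gamma_B$ be the subgroup with generating set $S=\{x^{-1}y\,|\,x,y\text{ adjacent}\}$. Then the rooted blocks of $\Gamma_B$ are the graphs $(B,x)$, one for each vertex $x$.
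\end{proposition}

\begin{proof}
The Cayley graph is the union of the copies $gx^{-1}B$ of $B$. A product $(x_1^{-1}y_1)\ldots(x_m^{-1}y_m)$ with $x_j\neq y_j\neq x_{j+1}$ is reduced, hence nontrivial. So each cycle lies in one of these copies, which are therefore the blocks.
\end{proof}

For example, take $B=K_{p,q}$ with $4\leq p<q$. There are two types, of multiplicities $p$ and $q$, and there are no closed walks of odd length. On closed walks of length $2k$, the count in Proposition \ref{hom} is a constant times the indicator function of the coincidences among the boundary regions. These coincidences run over the noncrossing partitions of $2k$ points in which each block has constant parity. There are $\frac1{2k+1}\binom{3k}k$ such partitions, and their indicator functions are linearly independent because $p,q\geq4$. By Theorem \ref{sharp}, $\mu_{\Gamma_B}$ is the symmetric law with free cumulants $\kappa_{2k}=\frac2{2k+1}\binom{3k}k$.

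\section{Concluding remarks}

Our results reduce the computation of $\mu_\Gamma$ to that of the series $\Psi_a$ of the blocks. They do not evaluate these series for an arbitrary block, and no algorithm can do so, even for free groups.

\begin{proposition}
There is no algorithm which, given a finite symmetric set $S$ of nontrivial elements of a free group, computes the second moment of $\mu_\Gamma$ for $\Gamma=\langle S\rangle$.
\end{proposition}

\begin{proof}
The second moment is $\dim Q_2=\sum_{a\in A}d_a$, where $d_a\geq1$ depends only on the type $a$. Let $B,B'$ be as in Proposition \ref{allblocks}. The second moment for $\Gamma_B*\Gamma_{B'}$ is then the sum of those for $\Gamma_B$ and $\Gamma_{B'}$ if and only if $B,B'$ are not quantum isomorphic.

Now quantum isomorphism of finite graphs is undecidable, see \cite{amr}, \cite{mro}. It remains so for connected graphs without cut vertices, as we see by adding to each graph two new vertices adjacent to everything. Indeed, this adds two isolated vertices to the complement. Quantum isomorphism is invariant under taking complements, and by \cite{mro} it is detected by the homomorphism counts from connected planar graphs, which are additive on disjoint unions.
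\end{proof}

A natural next case is that of amalgamated products over finite subgroups, where cut vertices are replaced by finite separating sets. Our argument does not cover it: the proof of Proposition \ref{E} uses the fact that a walk crossing a cut vertex factors through a single point. We do not know whether these products satisfy a formula similar to that of Theorem \ref{main}.

\end{document}
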